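\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{Transversal Laplacians characterize pure point\\ substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

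\begin{document}
\maketitle

\begin{abstract}
We classify the Dirichlet forms on a substitution tiling space which are invariant under translations, are rescaled by the substitution, and have enough continuous functions in their domain. In every dimension, the tiling has pure point spectrum if and only if there is an irreducible such form of transversal type. Any non-zero transversal form forces the dilation factor to be a Pisot number. The local ones are Laplacians with constant coefficients along a compact abelian group of symmetries. Thus the hypotheses under which Kellendonk and Savinien obtained a transversal Laplacian from a spectral triple reflect true obstructions.
\end{abstract}

\tableofcontents

\section{Introduction}

The hull $\Omega$ of an aperiodic tiling is locally the product of a ball with a Cantor set. Along the ball one has ordinary calculus, and with it a Laplacian and a diffusion \cite{AHTT}. One aim of the noncommutative geometry of tilings is to provide the same objects in the transversal direction; see the survey \cite{JKS}. Pearson and Bellissard \cite{PB} derived jump operators on ultrametric Cantor sets from a spectral triple, and Julien and Savinien \cite{JS} computed them for substitution tilings. These operators live on a transversal and are not required to respect translations.

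Kellendonk and Savinien \cite{KS} used the stationary Bratteli diagram of a substitution to build a spectral triple for the whole of $\Omega$. It comes with a quadratic form but with no preferred domain. They ask \cite[Section 2.3]{KS} for a dense space of continuous functions on which the form is closable and Markovian, and they find one when the dilation factor $\theta$ is an irrational Pisot number and the dynamical spectrum is pure point. In this case, under a non-resonance condition, the eigenfunctions of the translation action span a core. The resulting Laplacian has a longitudinal and a transversal part. Both commute with translations and both are rescaled by the substitution.

This leaves two questions. Do other tilings, for instance weakly mixing ones, have a transversal Laplacian on some other core? Can another core give a Laplacian of a different kind? We answer both for cores which respect the symmetries of $\Omega$. The answer does not depend on the spectral triple, because we classify the Dirichlet forms themselves.

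\paragraph{Summary of results}
Throughout, $\Phi$ is a primitive aperiodic substitution of $\R^d$ with finite local complexity (FLC) and dilation factor $\theta>1$. Its tiling space is $\Omega$, the translations are $\tau_yT=T-y$, and $\mu$ is the invariant probability measure. Integers $\ge2$ count as Pisot numbers.

A Dirichlet form $(\Ee,\Dd)$ is a densely defined, closed, non-negative, symmetric Markovian form on $L^2(\Omega,\mu)$. We assume no regularity. We call it \emph{self-similar with ratio} $\rho>0$ if the following hold.
\begin{itemize}
\item[(T)] $\Dd$ is invariant under translations and $\Ee(f\circ\tau_y)=\Ee(f)$.
\item[(S)] $\Dd$ is invariant under $\Phi^{\pm1}$ and $\Ee(f\circ\Phi)=\rho^2\Ee(f)$.
\item[(C)] No $y\ne0$ satisfies $f\circ\tau_y=f$ for all $f\in\Dd\cap C(\Omega)$.
\end{itemize}
Condition (C) holds if $\Dd\cap C(\Omega)$ is dense in $L^2$, and it follows from (T) if $\theta$ is a Pisot number. A self-similar form is \emph{transversal} if $\rho<1$ and \emph{longitudinal} if $\rho>1$. A form is \emph{irreducible} if it vanishes only on constants. It is \emph{local} if $1\in\Dd$ and
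\begin{equation}\label{eq-local}
\Ee(e^{ikf})=k^2\Ee(f)\qquad\text{for all real } f\in\Dd \text{ and } k\in\R .
\end{equation}
This is a case of the chain rule for strongly local forms \cite[Section I.5]{BH}, and the only case we need.

There is a largest subspace $V_\Omega\subset\R^d$ such that the eigenfunctions of $(\tau_y)_{y\in V_\Omega}$ span $L^2(\Omega,\mu)$. The closure $K_\Omega$ of these translations in the automorphism group of $(\Omega,\mu)$ is a compact abelian group. Pure point spectrum means that $V_\Omega=\R^d$. Intermediate subspaces occur for products of tilings.

\medskip
\noindent{\bf Theorem} (Theorem~\ref{thm-main}). {\em
\begin{itemize}
\item $\Omega$ has pure point spectrum if and only if it carries an irreducible transversal form.
\item $\Omega$ carries a non-zero transversal form if and only if $\theta$ is a Pisot number and $V_\Omega\ne0$. The form can be taken local if and only if, in addition, $\theta$ is irrational.
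\item A non-zero local transversal form is a finite sum $\sum_i\|X_if\|^2$, where the $X_i$ generate one-parameter subgroups of $K_\Omega$. Its ratio is the modulus of a Galois conjugate of $\theta$.
\end{itemize}}

For $d=1$, therefore, a non-zero transversal form exists exactly when the spectrum is pure point. For local forms the necessary conditions remain valid if only the domain $\Dd$ is assumed to be translation invariant (Corollary~\ref{cor-domain}). For the spectral triple of \cite{KS} we obtain the following.

\medskip
\noindent{\bf Corollary} (Corollary~\ref{cor-triple}). {\em Suppose that the transversal form of the spectral triple is closable and non-zero on a dense algebra which is invariant under translations and the substitution. Then $\theta$ is an irrational Pisot number and $V_\Omega\neq0$. If $d=1$, or if the closure is irreducible, then the spectrum is pure point and the dynamical eigenfunctions span a core of the closure.}

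\medskip
The proof has two parts. We show that the semigroup of a transversal form is a random walk on a group of measurable symmetries of $\Omega$, indexed by a closed subgroup of the internal space. We also show that such a group can act only if $\theta$ is a Pisot number, and that it then acts with discrete spectrum (Theorem~\ref{thm-sym}). Conjugates of $\theta$ on the unit circle, as for Salem numbers, need a separate argument.

Several tools have earlier sources. Maps from $\Omega$ to a torus or solenoid are the geometric realizations of \cite{BKw,BKe,BG}, which are finite-to-one under hyperbolicity assumptions. Lemma~\ref{lem-inj} is a measurable version for all $\theta$. It combines a lattice count in the manner of Garsia \cite{Ga} with an entropy identity of the kind used in \cite{FH}. The idea of renormalizing a measurable symmetry by the substitution goes back to Host and Parreau \cite{HP}; see also \cite{Ca}. The distribution in Section~\ref{ssec-neutral} is analogous to the finitely additive measures of \cite{BS}, and corrections along central directions appear in \cite{LS}.

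We do not know whether (C) can be dropped when $\theta$ is not a Pisot number. It is used only in Lemma~\ref{lem-stable}. Forms without a scaling law, and the ratio $\rho=1$, are not considered.

\section{Preliminaries for substitution tilings}

\subsection{Tilings and paths}

The prototiles $t_v$ are finitely many labelled compact sets, each the closure of its interior. The patch $\Phi(t_w)$ has support $\theta t_w$, and $\Phi\tau_y=\tau_{\theta y}\Phi$. Two tilings are close if they agree on a large ball around the origin after a small translation. We use the following known facts.
\begin{itemize}
\item The translation action is minimal and uniquely ergodic, $\theta$ is an algebraic integer, and every measurable eigenfunction has a continuous version \cite{So07}.
\item $\Phi$ is a homeomorphism of $\Omega$ \cite{So98}, so it preserves $\mu$. Boundaries of tiles have Lebesgue measure zero \cite{Pr}.
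\item The return vectors, that is, the vectors between tiles of the same type in a tiling, span a $d$-dimensional space $E$ over $F=\Q(\theta)$. This is Kenyon's theorem \cite[Theorem 5.1]{So07}, applied to a power of $\Phi$ with a fixed point.
\end{itemize}

The substitution graph has an edge $\eps$ from $v$ to $w$ for each tile $t_v+a_\eps$ in $\Phi(t_w)$. Select one tile in each $\Phi(t_w)$, of type $\iota(w)$ say, and translate the prototiles so that the selected tile is $t_{\iota(w)}$ itself. (This is the usual choice of control points.) Take $m<n$ with $\iota^m=\iota^n$. If $t_v+p$ and $t_w+q$ lie in one tiling, then tiles of types $\iota^m(v)$ and $\iota^m(w)$ occur both with relative position $\theta^m(p-q)$ and with relative position $\theta^n(p-q)$. So $(\theta^n-\theta^m)(p-q)$ is a difference of return vectors, and $p-q\in E$. In particular $a_\eps\in E$. After a linear change of coordinates we may assume that
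\[
a_\eps\in\Z[\theta]^d\quad\text{for all }\eps .
\]

The \emph{level $n$ tiles} of $T$ are those of $\theta^n\Phi^{-n}T$, $n\in\Z$. For almost every $T$ the origin is interior to a tile $t_{v_n}-x_n$ of $\Phi^{-n}T$, for every $n$. Let $\eps_n$ be the edge from $v_n$ to $v_{n+1}$ which records the position of this tile in the next one, and put $a_n=a_{\eps_n}$. These are functions of $T$. They satisfy $\eps_n\circ\Phi^{-1}=\eps_{n+1}$ and
\[
\theta^nx_n=\sum_{j<n}\theta^ja_j .
\]
The pair $(v_n,x_n)$ carries the same information as $(\eps_j)_{j<n}$. Its law is $R_v\,dx$ on $\bigsqcup_v t_v$, where $R_v$ is the frequency of $t_v$. It follows that $(\eps_n)$ is a stationary mixing Markov chain, which takes a given edge from $v$ to $w$ with probability $\theta^{-d}R_w/R_v$.

Some supertile contains a tile in its interior. The chain avoids the corresponding word of edges for $n$ steps only with exponentially small probability. Hence there is $c>0$ such that, for all $R$,
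\begin{equation}\label{eq-border}
\mu\{T:\text{ the level $n$ tile at the origin does not contain }B(0,R)\}\le C_Re^{-cn}.
\end{equation}
In particular, almost every tiling is determined by its path $(\eps_n)_{n\in\Z}$.

\subsection{The internal coordinate}

Let $\Pp$ consist of the archimedean places of $F$ and of the finite places $p$ with $|\theta|_p<1$. At archimedean places $|\cdot|_p$ is the ordinary modulus. Put
\[
W=\prod_{p\in\Pp}F_p^d=W^+\times W^0\times S ,
\]
where the three factors collect the places with $|\theta|_p>1$, $|\theta|_p=1$ and $|\theta|_p<1$. The \emph{internal space} $S$ is non-zero by the product formula. The physical space $\R^d$ is the factor of $W^+$ given by the inclusion $F\subset\R$. So $\theta$ is a Pisot number exactly when $W=\R^d\times S$.

Let $\mathcal O_F$ be the ring of integers. The group $\Gamma=\mathcal O_F[\theta^{-1}]^d$, embedded diagonally, is a lattice in $W$. Each of its elements is determined by its physical component. The characters of the compact group $X=W/\Gamma$ are the maps $z\mapsto\prod_p\chi_p(\beta\cdot z_p)$, $\beta\in\Gamma^*$. Here $\chi_p$ is the standard character of $F_p$, and $\Gamma^*\subset F^d$ is a finitely generated $\Z[\theta^{\pm1}]$-module \cite[Chapter IV]{We}.

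The \emph{internal coordinate} of a tiling is the bounded function
\[
u=\sum_{j\ge0}\theta^ja_j\in S .
\]

\begin{lemma}\label{lem-inj}
The map $(v_0,x_0,u)$ is injective on a Borel set $\Omega_0$ of full measure.
\end{lemma}
\begin{proof}
Let $y_n=\sum_{0\le j<n}\theta^{j-n}a_j\in\Gamma$. Its component in $W^+$ is bounded, its component in $W^0$ is $O(n)$, and its component in $S$ is $\theta^{-n}u-u\circ\Phi^{-n}$. As $\Gamma$ is discrete, a given value of $u$ leaves $O(n^{\dim W^0})$ possibilities for $y_n$. The triple $(v_0,v_n,y_n)$ specifies a tile of $\Phi^n(t_{v_n})$, and so determines $\eps_0,\dots,\eps_{n-1}$. The conditional entropy therefore satisfies
\[
\Ent(\eps_0,\dots,\eps_{n-1}\mid v_0,u)=O(\log n).
\]
Given $\eps_0,\dots,\eps_{j-1}$, the variables $u$ and $u\circ\Phi^{-j}$ determine each other. By the chain rule, the Markov property and stationarity, the left-hand side equals
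\[
\sum_{j=0}^{n-1}\Ent(\eps_j\mid v_j,u\circ\Phi^{-j})=n\Ent(\eps_0\mid v_0,u).
\]
So $\eps_0$ is almost surely a function of $(v_0,u)$. Then so is $(v_1,u\circ\Phi^{-1})$, and by induction so are all $\eps_j$, $j\ge0$. The remaining edges are given by $(v_0,x_0)$.
\end{proof}

For $y\in\R^d$ and almost every $T$, the sum
\[
c(y,T)=\sum_{j\ge0}\theta^j\bigl(a_j(T-y)-a_j(T)\bigr)\in\Gamma
\]
has finitely many non-zero terms, by \eqref{eq-border}. Its physical and internal components are
\begin{equation}\label{eq-c}
y+x_0(T)-x_0(T-y)\qquad\text{and}\qquad u(T-y)-u(T).
\end{equation}

\subsection{Pisot substitutions}\label{ssec-pisot}

Let $\Cc$ be the group of automorphisms of $(\Omega,\mu)$, modulo null sets, which commute with all translations. It is a Polish group for the strong operator topology on $L^2$.

In this subsection $\theta$ is a Pisot number. Put $\tilde\pi=(x_0,-u):\Omega\to W$ and let $\pi:\Omega\to X$ be its reduction modulo $\Gamma$. By \eqref{eq-c} and the definitions,
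\[
\pi\circ\tau_y=\pi+y,\qquad \pi\circ\Phi=\theta\pi .
\]
The map $\R^d\to X$ is injective. It has dense image because no $\beta\ne0$ annihilates it. Hence $\pi_*\mu$ is the Haar measure, and the eigenvalues of the translation action separate the points of $\R^d$.

By Lemma~\ref{lem-inj}, $\pi$ is boundedly finite-to-one on $\Omega_0$. Let $\mu_z$, $z\in X$, be the fibre measures. The mass $\mu_{\pi(T)}(\{T\})$ is translation invariant, so it is a constant $1/r$. Thus $(v_0,\tilde\pi)$ identifies $(\Omega,\mu)$ with a disjoint union $\bigsqcup_vZ_v$ of bounded Borel subsets of $W$, with $1/r$ times the Haar measure.

For $g\in\Cc$ the function $\pi\circ g-\pi$ is translation invariant, hence a constant $\delta(g)$. This defines a continuous homomorphism $\delta:\Cc\to X$. By ergodicity, distinct elements of $\Cc$ differ almost everywhere. So \emph{the kernel of $\delta$ has at most $r$ elements}.

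\section{Symmetries in the transversal direction}

\subsection{Joinings on the stable relation}

We return to arbitrary $\theta$. The \emph{stable relation} $\Rr$ consists of the pairs $(T,T')$ with $\eps_j(T)=\eps_j(T')$ for all sufficiently negative $j$. Equivalently, $\Phi^nT$ and $\Phi^nT'$ have the same tile at the origin for large $n$. On $\Rr$ we define two additive cocycles,
\[
\gamma(T,T')=\sum_{j<0}\theta^j\bigl(a_j(T')-a_j(T)\bigr)\in\Gamma,\qquad
s(T,T')=\sum_{j\in\Z}\theta^j\bigl(a_j(T')-a_j(T)\bigr)\in S .
\]
The physical component of $\gamma(T,T')$ is $x_0(T')-x_0(T)$, and its internal component is $s(T,T')-u(T')+u(T)$. If $(T,T')$ and $(T-y,T'-y)$ both lie in $\Rr$, then
\begin{equation}\label{eq-square}
c(y,T')-c(y,T)=\gamma(T,T')-\gamma(T-y,T'-y),
\end{equation}
because both sides lie in $\Gamma$ and have the same physical component. The internal component of \eqref{eq-square} says that $s(T-y,T'-y)=s(T,T')$. Also $s(\Phi T,\Phi T')=\theta s(T,T')$.

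Let $\Gg$ be the group of those $g\in\Cc$ with $(T,gT)\in\Rr$ almost everywhere. For such $g$ the function $s(T,gT)$ is a constant $s(g)$, by ergodicity. So $s:\Gg\to S$ is a homomorphism, and $s(\Phi g\Phi^{-1})=\theta s(g)$. A \emph{joining} is a probability measure on $\Omega\times\Omega$ which is invariant under the diagonal translations. Both its marginals are $\mu$.

\begin{lemma}\label{lem-join}
Every ergodic joining carried by $\Rr$ is carried by the graph of an element of $\Gg$. The homomorphism $s:\Gg\to S$ is injective.
\end{lemma}
\begin{proof}
Let $\lambda$ be such a joining. The function $s$ is $\lambda$-almost everywhere constant. After applying a power of $\Phi\times\Phi$, we may assume that the set $C$ of pairs with the same tile at the origin has measure greater than $1/2$. On $C$ we have $u(T')=u(T)+s$, so there $T$ and $T'$ determine each other by Lemma~\ref{lem-inj}.

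Hence, for a set of $T$ of positive measure, the conditional law of $T'$ given $T$ has an atom $gT$ of mass greater than $1/2$. This set is translation invariant, so it has full measure. The graph of $g$ is invariant and has positive measure, so it carries $\lambda$. Exchanging the two factors shows that $g$ is invertible. Thus $g\in\Gg$.

If $s(g)=0$, then $T'=T$ on $C$. The fixed set of $g$ then has positive measure, and $g$ is the identity by ergodicity.
\end{proof}

For every bounded Borel function $\varphi$ the map $g\mapsto\int\varphi(T,gT)\,d\mu$ is Borel on $\Cc$. So $\Gg$ and $s$ are Borel. By the Lusin--Souslin theorem $G=s(\Gg)$ is a Borel subgroup of $S$, and the inverse map $h\mapsto g_h$ is Borel. We have $\theta G=G$ and $\Phi g_h\Phi^{-1}=g_{\theta h}$.

\begin{theo}\label{thm-sym}
Let $H\ne0$ be a closed subgroup of $S$ with $\theta H=H$ and $H\subset G$. Then $\theta$ is a Pisot number. The closure of $\{g_h:h\in H\}$ in $\Cc$ is compact, and it equals the closure of $\{\tau_y:y\in V\}$ for a non-zero subspace $V\subset\R^d$.
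\end{theo}

The proof takes the rest of this section. The action $h\mapsto g_h$ of $H$ is continuous, being a Borel homomorphism of Polish groups. Let $\theta$ act on the dual group $\hat H$ by transposition. Since $\hat H$ is a quotient of $\hat S\cong S$, the powers $\theta^n$ contract its compact subsets to $0$. Hence $\theta^{-n}\eta\to\infty$ for $\eta\ne0$. Fix a probability density $\varrho$ on $H$. The spectral theorem and the Riemann--Lebesgue lemma give, for every continuous unitary representation $U$ of $H$,
\begin{equation}\label{eq-mean}
\int_HU(\theta^{-n}h)\varrho(h)\,dh\ \longrightarrow\ \text{the projection onto the invariant vectors}
\end{equation}
strongly as $n\to\infty$.

\subsection{Conjugates of modulus one}\label{ssec-neutral}

A superscript $0$ denotes the component in $W^0$. This is a Euclidean space on which $\theta$ acts isometrically, so the series $\sum_j\theta^ja_j^0$ has no reason to converge in either direction. The next proposition supplies a substitute for its sum.

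\begin{proposi}\label{prop-neutral}
There is a measurable function $z^0:\Omega\to W^0$, depending only on the tiles which meet a fixed ball, such that for each $h\in H$
\[
\gamma^0(T,g_hT)=z^0(g_hT)-z^0(T)\quad\text{almost everywhere.}
\]
\end{proposi}
\begin{proof}
Let $b_j=a_j^0-\int a_j^0\,d\mu$. For $\psi\in C_c^\infty(\R^d)$ write $\psi*f(T)=\int\psi(y)f(T-y)\,dy$.

\emph{Step 1: a distribution attached to $T$.} For $j<m$, the mean of $y\mapsto b_j(T-y)$ over a level $m$ tile of type $v$ is the expectation of $b_j$ given $v_m=v$. It is exponentially small in $m-j$. Taking $m=\lceil j/2\rceil$, and replacing $\psi$ by a constant on each level $m$ tile, we get
\[
|\psi*b_j|\le C_R\|\psi\|_{C^1}e^{-c|j|}\qquad(j<0,\ \operatorname{supp}\psi\subset B(0,R)).
\]
So the formula
\[
\Lambda_\psi(T)=\int\psi(y)\,c^0(y,T)\,dy+\sum_{j<0}\theta^j\,\psi*b_j(T)
\]
defines a $W^0$-valued distribution $\psi\mapsto\Lambda_\psi(T)$. The value $\Lambda_\psi(T)$ depends only on the tiles of $T$ which meet $B(0,R)$.

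Suppose that $\int\psi=0$. For $j\geq 0$ the function $\psi*b_j$ vanishes whenever the level $j$ tile at the origin contains $B(0,R)$. With \eqref{eq-border}, and a smaller $c$, this gives
\begin{equation}\label{eq-decay}
\Lambda_\psi=\sum_{j\in\Z}\theta^j\,\psi*b_j,\qquad \|\psi*b_j\|_2\le Ce^{-c|j|}.
\end{equation}
For $\psi_m(y)=\theta^{-dm}\psi(\theta^{-m}y)$ we have $\psi_m*b_j=(\psi*b_{j-m})\circ\Phi^{-m}$, and therefore $\Lambda_{\psi_m}=\theta^m\Lambda_\psi\circ\Phi^{-m}$.

\emph{Step 2: if $\int\psi=0$, then $\Lambda_\psi$ is $H$-invariant.} Fix $g=g_h$ and put
\[
B_n=\sum_{0\le j<2n}\theta^j(b_j\circ g-b_j).
\]
The $b_j$ are bounded centred functions of a finite mixing Markov chain, and $g$ preserves $\mu$. The usual fourth moment estimate gives $\|B_n\|_4=O(\sqrt n)$.

Let $|y|\le\theta^n$. By \eqref{eq-border} and \eqref{eq-square}, outside a set of measure $O(e^{-cn})$,
\[
B_n(T-y)-B_n(T)=\gamma^0(T,gT)-\gamma^0(T-y,g(T-y)).
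\]
The law of each term on the right is independent of $y$ and $n$. So $n^{-1/2}(B_n\circ\tau_y-B_n)$ tends to zero in probability, uniformly in $y$. It is bounded in $L^4$, and therefore
\[
\sup_{|y|\le\theta^n}\|B_n\circ\tau_y-B_n\|_2^2=o(n).
\]
Since $\hat\psi$ is a Schwartz function vanishing at $0$, we have for all $\xi\in\R^d$
\[
\sum_{m=0}^n|\hat\psi(\theta^m\xi)|^2\le C\min(1,\theta^{2n}|\xi|^2)
\le C'\theta^{-dn}\int_{|y|\le\theta^n}|e^{2\pi i\xi\cdot y}-1|^2dy .
\]
Integration against the spectral measure of $B_n$ for the translations gives $\sum_{m=0}^n\|\psi_m*B_n\|_2^2=o(n)$. By \eqref{eq-decay}, for $0\le m\le n$ the function $\psi_m*B_n$ differs from $\Lambda_{\psi_m}\circ g-\Lambda_{\psi_m}$ by $O(e^{-cm})$ in $L^2$. Using the scaling of $\Lambda_{\psi_m}$ we obtain
\[
\frac1n\sum_{m=0}^n\|\Lambda_\psi\circ g_{\theta^{-m}h}-\Lambda_\psi\|_2^2\longrightarrow0\qquad\text{for every }h\in H .
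\]
Integrate against $\varrho(h)\,dh$. By \eqref{eq-mean}, the integral of the $m$-th term tends to twice the squared distance from $\Lambda_\psi$ to the $H$-invariant functions. By dominated convergence this distance is zero.

\emph{Step 3.} Fix $g=g_h$ and apply Step 2 to a countable dense set of test functions of integral zero. For almost every $T$ the distribution $\psi\mapsto\Lambda_\psi(gT)-\Lambda_\psi(T)$ is then a constant. To find this constant, take $n\geq1$ such that $T$ and $gT$ share their level $-n$ tile at the origin, and take $\psi$ of integral $1$ supported inside this tile. The terms $c^0$ vanish. The terms with $j<-n$ cancel. The terms with $-n\le j<0$ add up to $\gamma^0(T,gT)$. So we may take $z^0=\Lambda_{\psi}$ for any fixed $\psi$ of integral $1$.
\end{proof}

\subsection{The Pisot property}

Let $\bar H$ be the closure of the image of $H$ in $X$.

\begin{lemma}\label{lem-hull}
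There are a non-zero $F$-subspace $E'\subset F^d$ and a closed subgroup $X'$ of finite index in $\bar H$ such that $F_pE'$ maps into $X'$ for every $p\in\Pp$. The physical subspace $V=\R E'$ has dense image in $X'$.
\end{lemma}
\begin{proof}
The annihilator $N\subset\Gamma^*$ of $\bar H$ is a $\Z[\theta^{\pm1}]$-module, so $\Q N$ is an $F$-subspace. Put $N'=\Gamma^*\cap\Q N$. The quotient $N'/N$ is a finitely generated $\Z[\theta^{\pm1}]$-module and a torsion group, hence finite. So the annihilator $X'$ of $N'$ has finite index in $\bar H$.

The group $\bar H$ is infinite, because $H$ has non-zero elements arbitrarily close to $0$. Thus $X'\neq0$ and $\Q N\ne F^d$. Let $E'\subset F^d$ be the orthogonal of $\Q N$. Then $N'$ annihilates every $F_pE'$, and it is exactly the annihilator of $\R E'$.
\end{proof}

Extend the definition of Section~\ref{ssec-pisot} by setting
\[
\tilde\pi=\Bigl(\sum_{j<0}\theta^ja_j,\ z^0,\ -u\Bigr)\in W^+\times W^0\times S,\qquad \pi=\tilde\pi\bmod\Gamma .
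\]
Proposition~\ref{prop-neutral} gives $\tilde\pi(g_hT)-\tilde\pi(T)=\gamma(T,g_hT)-h$, that is,
\begin{equation}\label{eq-cover}
\pi\circ g_h=\pi-h .
\end{equation}
So $\nu=\pi_*\mu$ is invariant under $\bar H$.

Suppose that $\theta$ is not a Pisot number. Then $|\theta|_p\ge1$ at some archimedean place $p$ other than the physical one. Choose $0\ne l\in F_pE'$. By Lemma~\ref{lem-hull}, $\nu$ is invariant under $\R l$. On the other hand, a given physical component $x_0$ leaves only finitely many values for the component of $\tilde\pi$ in $W^+\times W^0$. Indeed, $(v_0,x_0)$ determines the $a_j$ with $j<0$, and FLC takes care of $z^0$. Since $\Gamma$ is countable, the set $\{t\in\R:z+tl\in\pi(\Omega_0)\}$ is countable for every $z\in X$.

By Lusin's theorem, $\pi(\Omega_0)$ contains a compact set $Z$ with $\nu(Z)>0$. But Fubini's theorem gives
\[
\nu(Z)=\int_X\int_0^1 1_Z(z+tl)\,dt\,d\nu(z)=0 .
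\]
This contradiction shows that $\theta$ is a Pisot number.

\subsection{Discrete spectrum}

We can now use Section~\ref{ssec-pisot}.

\begin{lemma}\label{lem-compact}
For every bounded measurable $f$ there is a compact set $\Kk_f\subset L^2(\Omega,\mu)$ such that $\dist(f\circ g_{\theta^{-n}h},\Kk_f)\to0$ as $n\to\infty$, for every $h\in H$.
\end{lemma}
\begin{proof}
Put $k_n=-\theta^{-n}h\in X$ and consider the joining $\sigma_n=\int_X\mu_z\otimes\mu_{z+k_n}\,dz$. Let $A_n$ be the graph of $g_{\theta^{-n}h}$. By \eqref{eq-cover}, the joining carried by this graph is $r1_{A_n}\sigma_n$. Let $\varphi_n$ be the conditional expectation of $1_{A_n}$ under $\sigma_n$, given the coordinates $(v_0,x_0)$ of both tilings.

The map $\Phi^n\times\Phi^n$ sends $(\sigma_n,A_n)$ to $(\sigma_0,A_0)$. It turns $\varphi_n$ into the conditional expectation of $1_{A_0}$ given the coordinates $(v_n,x_n)$ of both tilings. These $\sigma$-algebras increase to the full one, so by martingale convergence
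\begin{equation}\label{eq-mart}
\|1_{A_n}-\varphi_n\|_{L^2(\sigma_n)}\longrightarrow0 .
\end{equation}

Under $\sigma_n$ the difference $\tilde k=\tilde\pi(T')-\tilde\pi(T)$ is a lift of $k_n$ lying in a fixed compact subset of $W$. The number of such lifts is bounded independently of $n$ and $h$. Fix one of them, with physical component $x$, and fix the types $v=v_0(T)$ and $v'=v_0(T')$. On this event $x_0(T)$ ranges over the intersection of the interiors of $t_v$ and $t_{v'}-x$. Under any joining, its distribution there is invariant under translations between subsets of this open set, so it is a multiple of Lebesgue measure. This applies both to $\sigma_n$ and to $r1_{A_n}\sigma_n$. Hence $\varphi_n$ is equal to a constant $c_n(v,v',\tilde k)\in[0,1]$ on the event.

Now
\[
f(g_{\theta^{-n}h}T)=r\int 1_{A_n}(T,T')f(T')\,d\mu_{\pi(T)+k_n}(T').
\]
By \eqref{eq-mart}, replacing $1_{A_n}$ by $\varphi_n$ changes this function by $o(1)$ in $L^2$. Let $f_{v'}\in L^2(W)$ be the restriction of $f$ to $Z_{v'}$, extended by zero. On $Z_v$ the new function is
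\[
z\longmapsto\sum_{v',\tilde k}c_n(v,v',\tilde k)\,f_{v'}(z+\tilde k).
\]
The number of terms and the coefficients are bounded, and $\tilde k$ stays in a compact set. Since translation is continuous on $L^2(W)$, all these functions lie in one compact set.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-sym}]
Let $f$ be bounded and let $f_c$ be its projection onto the orthogonal complement of the eigenfunctions of $H$. By \eqref{eq-mean}, applied to $f_c\otimes\overline{f_c}$,
\[
\int_H|\langle f_c\circ g_{\theta^{-n}h},\varphi\rangle|^2\varrho(h)\,dh\longrightarrow0\qquad\text{for every }\varphi\in L^2 .
\]
We have $\|f_c\|^2=\langle f_c\circ g_{\theta^{-n}h},f\circ g_{\theta^{-n}h}\rangle$. Let $\varphi$ run through a finite $\epsilon$-net of $\Kk_f$. Lemma~\ref{lem-compact} then gives $\|f_c\|^2\le\epsilon\|f_c\|$, and so $f_c=0$. Thus $H$ acts with discrete spectrum, and the closure $K$ of $\{g_h\}$ is a compact abelian group.

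By \eqref{eq-cover}, $\delta$ maps $K$ onto $\bar H$. Let $V$ be as in Lemma~\ref{lem-hull} and let $y\in V$. One-parameter subgroups lift along surjections of compact abelian groups. So $K$ has a one-parameter subgroup $(\kappa_t)$ with $\delta(\kappa_t)=ty=\delta(\tau_{ty})$. The continuous path $\kappa_t\tau_{-ty}$ lies in the finite kernel of $\delta$, hence is constant. So $\tau_y\in K$.

The closure $K_V$ of these translations is mapped by $\delta$ onto $X'$. It therefore has finite index in $K$ and is open in $K$. For each $h\in H$ it contains $g_{\theta^nh}$ for large $n$. It is normalized by $\Phi$, so it contains $g_h$. Thus $K=K_V$.
\end{proof}

\section{Dirichlet forms}

\subsection{Self-similar forms}

Let $(\Ee,\Dd)$ be self-similar with ratio $\rho\ne1$, and let $(P_t)$ be its semigroup. It commutes with translations, and $P_t(f\circ\Phi)=(P_{\rho^2t}f)\circ\Phi$. By ergodicity $P_t1=e^{-at}$ for a constant $a$, and the scaling forces $a=0$. So there is a symmetric joining $\lambda_t$ with
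\[
\int f(T)f'(T')\,d\lambda_t=\int f\,P_tf'\,d\mu,\qquad (\Phi\times\Phi)_*\lambda_t=\lambda_{\rho^2t}.
\]

\begin{lemma}\label{lem-stable}
If $\rho<1$, then $\lambda_t$ is carried by $\Rr$. If $\rho>1$, it is carried by the pairs of tilings which are translates of each other.
\end{lemma}
\begin{proof}
In this proof $n\to+\infty$ if $\rho<1$, and $n\to-\infty$ if $\rho>1$. For $f\in\Dd$,
\[
\int|f(\Phi^nT)-f(\Phi^nT')|^2d\lambda_t\le2t\rho^{2n}\Ee(f),
\]
which is summable. The space $\Dd\cap C(\Omega)$ is separable in the uniform norm. So for almost every pair
\begin{equation}\label{eq-asym}
f(\Phi^nT)-f(\Phi^nT')\to0\qquad\text{for all }f\in\Dd\cap C(\Omega).
\end{equation}
By strong continuity of the semigroup, $\lambda_{\rho^{2n}t}$ converges to the diagonal joining. So almost surely $\dist(\Phi^{n_k}T,\Phi^{n_k}T')\to0$ along a subsequence. This means that $\Phi^{n_k}T'$ agrees with $\Phi^{n_k}T-y_k$ on $B(0,R_k)$, where $y_k\to0$ and $R_k\to\infty$.

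If $y_k\ne0$ and $k$ is large, define $j_k\geq 0$ by $1\le\theta^{j_k}|y_k|<\theta$. Then $\Phi^{n_k+j_k}T'$ agrees with $\Phi^{n_k+j_k}T-\theta^{j_k}y_k$ on $B(0,R_k)$. Suppose that along a subsequence $y_k\neq0$ and $n_k+j_k$ has the same infinite limit as $n_k$. By compactness and \eqref{eq-asym} there are $T_*\in\Omega$ and $y\ne0$ with $f(T_*)=f(T_*-y)$ for all $f\in\Dd\cap C(\Omega)$. By (T) and minimality, $f\circ\tau_y=f$ for all these $f$. This contradicts (C).

If $\rho<1$, it follows that $y_k=0$ for large $k$, and so $(T,T')\in\Rr$. If $\rho>1$, it follows that $\theta^{-n_k}y_k$ is bounded. Then $T'=T-y$ for any limit point $y$ of this sequence.
\end{proof}

\paragraph{Transversal forms}
Let $\rho<1$ and $\Ee\ne0$. Let $m_t$ be the law of $s(T,T')$ under $\lambda_t$. By Lemmas~\ref{lem-stable} and \ref{lem-join} and the ergodic decomposition, $m_t$ is carried by $G$ and
\[
P_tf=\int f\circ g_h\,dm_t(h).
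\]
The measures $m_t$ are symmetric. They satisfy $m_t*m_{t'}=m_{t+t'}$ and $m_{\rho^2t}=\theta_*m_t$. For $\eta\in\hat S$ we have $\hat m_t(\eta)=\hat m_{t/2}(\eta)^2\ge0$ and $\hat m_{\rho^{2n}}(\eta)=\hat m_1(\theta^n\eta)\to1$. Therefore
\[
\hat m_t=e^{-t\Psi},\qquad \Psi(\theta\eta)=\rho^2\Psi(\eta),
\]
with $\Psi$ finite, continuous, non-negative and not identically zero. The zeros of $\Psi$ form a closed subgroup. Its annihilator $H\subset S$ is non-zero, satisfies $\theta H=H$, and carries all $m_t$. We view $\Psi$ as a function on $\hat H$, where it vanishes only at $0$.

We claim that $H\subset G$. Let $B$ be a compact neighbourhood of $0$ in $\hat H$. For $\eta\notin B$ let $n\ge1$ be minimal with $\theta^n\eta\in B$. Since $\Psi\ge c>0$ on $\theta^{-1}B\setminus B$, we get $\Psi(\eta)\ge c\rho^{-2(n-1)}$. The Haar measure of $\theta^{-n}B$ grows only exponentially, so $e^{-\Psi}$ is integrable on $\hat H$. Hence $m_1$ is absolutely continuous on $H$. The subgroup $G\cap H$ thus has positive Haar measure, and by Steinhaus' theorem it is open in $H$. It is invariant under $\theta^{-1}$, so it equals $H$.

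Theorem~\ref{thm-sym} now shows that $\theta$ is a Pisot number, that $V_\Omega\ne0$, and that $g_h\in K_\Omega$ for all $h\in H$. If $f=\sum_\eta f_\eta$ is the decomposition of $f$ into eigenfunctions of $H$, then
\begin{equation}\label{eq-diag}
\Ee(f)=\sum_\eta\Psi(\eta)\|f_\eta\|^2,
\end{equation}
and $\Dd$ is the set of $f$ for which the sum is finite.

Suppose in addition that $\Ee$ is local. The L\'evy--Khintchine formula for symmetric convolution semigroups on a locally compact abelian group \cite[\S18]{BF} gives
\[
\Psi(\eta)=q(\eta)+\int_{H\setminus\{0\}}\bigl(1-\Re\,\eta(h)\bigr)\,dJ(h),
\]
with a positive measure $J$ and a continuous quadratic form $q\ge0$. Pulled back to $\hat S$, the form $q$ vanishes on the non-archimedean factors, which are unions of compact subgroups. So $q(\eta)=\sum_i(2\pi\langle\eta,s_i\rangle)^2$ for finitely many vectors $s_i$ in the archimedean part of $S$. As $q$ vanishes on the annihilator of $H$, the lines $\R s_i$ lie in $H$. Let $X_i$ be the generator of the flow $t\mapsto g_{ts_i}$. Then
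\[
\Ee(f)=\sum_i\|X_if\|^2+\Ee_J(f),\qquad \Ee_J(f)=\frac12\int\|f\circ g_h-f\|^2dJ(h).
\]
The first term satisfies \eqref{eq-local} by the chain rule along flows, hence so does $\Ee_J$. But $k^{-2}\Ee_J(e^{ikf})\to0$ as $k\to\infty$, by dominated convergence. So $\Ee_J$ vanishes on a dense subset of $L^2$, and $J=0$ because the action is faithful. Note that we needed \eqref{eq-local} only for an $L^2$-dense set of $f$.

The identity $q(\theta\eta)=\rho^2q(\eta)$ now says that $\rho^{-1}\theta$ preserves the span of the $s_i$, together with a Euclidean norm on it. So the $s_i$ lie in the product of those archimedean factors $F_p^d$ with $|\theta|_p=\rho$. In particular $\rho$ is the modulus of a conjugate of $\theta$, and $\theta$ is irrational.

\paragraph{Longitudinal forms}
Let $\rho>1$. By Lemma~\ref{lem-stable}, $\lambda_t$-almost surely $T'=T-y$. The vector $y$ is unique by aperiodicity, and it is a translation invariant function of the pair. By unique ergodicity it is independent of $T$. So $P_tf=\int f\circ\tau_y\,dm_t(y)$ for a symmetric convolution semigroup on $\R^d$ with $m_{\rho^2t}=\theta_*m_t$. As before, now using $\theta^{-n}\eta\to0$, we get $\hat m_t=e^{-t\Psi}$ with $\Psi(\theta\eta)=\rho^2\Psi(\eta)$. If $\Ee$ is local and non-zero, the argument above shows that $\Psi$ is a quadratic form, and then $\rho=\theta$.

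\paragraph{Existence}
Suppose that $V_\Omega\ne0$. The dual of $K_\Omega$ is the countable subgroup of $V_\Omega^*$ generated by the eigenvalues of $V_\Omega$. If $f$ has eigenvalue $\beta$, then $f\circ\Phi^{\pm1}$ has eigenvalue $\theta^{\pm1}\beta$. Choose a basis of the $F$-span of the eigenvalues, with coordinate functions $\ell_i$, and a place $p$ with $|\theta|_p<1$. Put
\[
\Psi(\beta)=\sum_i|\ell_i(\beta)|_p^2,\qquad \Ee(f)=\sum_\beta\Psi(\beta)\|f_\beta\|^2 .
\]
The first sum has finitely many non-zero terms for each $\beta$. The function $e^{-t|x|_p^2}$ is positive definite on $F$: it is a Gaussian if $p$ is archimedean, and a mixture of indicator functions of subgroups otherwise. By Bochner's theorem, $e^{-t\Psi}$ is the Fourier transform of a probability measure on $K_\Omega$. So $\Ee$ is a Dirichlet form. It satisfies (T), and (S) with $\rho=|\theta|_p$. It vanishes exactly on the $V_\Omega$-invariant functions. If $p$ is archimedean, the real and imaginary parts of the $\ell_i$ define one-parameter subgroups of $K_\Omega$. Then $\Ee$ is a sum of squared derivatives along them, and so it is local.

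It remains to check (C). The eigenspaces of the full translation action are one-dimensional. So under (T) the dynamical eigenfunctions are eigenvectors of $P_t$ and lie in $\Dd$, and they are continuous. They have no common period if the spectrum is pure point, by aperiodicity. They have none if $\theta$ is a Pisot number, by Section~\ref{ssec-pisot}. In both cases (C) follows from (T).

\paragraph{Main result}

\begin{theo}\label{thm-main}
Let $\Omega$ be the tiling space of a primitive aperiodic FLC substitution of $\R^d$ with dilation factor $\theta$.
\begin{enumerate}[(a)]
\item $\Omega$ has pure point spectrum if and only if it carries an irreducible transversal form.
\item $\Omega$ carries a non-zero transversal form if and only if $\theta$ is a Pisot number and $V_\Omega\ne0$. It carries a non-zero local one if and only if, in addition, $\theta$ is irrational.
\item The generator of a transversal form is a scalar on each eigenspace of $V_\Omega$. If the form is local and non-zero, then its ratio is the modulus of a Galois conjugate of $\theta$, and $\Ee(f)=\sum_i\|X_if\|^2$ for the generators $X_i$ of finitely many one-parameter subgroups of $K_\Omega$.
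\item The semigroup of a longitudinal form consists of averages of translations. If the form is local and non-zero, then its ratio is $\theta$, and $\Ee(f)=\sum_i\|\partial_{y_i}f\|^2$ for finitely many $y_i\in\R^d$.
\end{enumerate}
\end{theo}
\begin{proof}
Parts (c) and (d) and the necessity in (b) were proved above. The construction gives sufficiency in (b), since for an irrational Pisot number $p$ can be taken archimedean. It also gives an irreducible form when $V_\Omega=\R^d$.

Conversely, let $\Ee$ be an irreducible transversal form. A $V_\Omega$-invariant function is $K_\Omega$-invariant, so it has zero energy by \eqref{eq-diag} and is constant. Thus $V_\Omega$ acts ergodically and its eigenspaces are one-dimensional. They span $L^2$ and are preserved by all translations. So the spectrum is pure point.
\end{proof}

\subsection{Forms with an invariant domain}

For local forms, it is enough that translations preserve the space of functions of finite energy.

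\begin{coro}\label{cor-domain}
Let $(\Ee,\Dd)$ be a non-zero local Dirichlet form which satisfies (C), and (S) with $\rho<1$. Suppose that $\Dd$ is invariant under translations. Then $\theta$ is an irrational Pisot number, $V_\Omega\ne0$, and $\Ee$ is comparable to a form $\sum_i\|X_if\|^2$ as in Theorem~\ref{thm-main}(c), with the same domain. If $d=1$, or if $\Ee$ is irreducible, then the spectrum is pure point.
\end{coro}
\begin{proof}
By the closed graph theorem each $\tau_y$ is bounded on $\Dd$ for the norm $(\Ee(f)+\|f\|^2)^{1/2}$. Its operator norm is submultiplicative and lower semicontinuous in $y$, hence locally bounded by Baire's theorem. So $\Ee(f\circ\tau_y)\le C(\Ee(f)+\|f\|^2)$ for $|y|\le1$. Apply this to $e^{ikf}$, divide by $k^2$ and let $k\to\infty$. By \eqref{eq-local} we get $\Ee(f\circ\tau_y)\le C\Ee(f)$. Conjugating by powers of $\Phi$ and using (S) extends this to all $y$, with the same constant.

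The group generated by the translations of $\R^d$ and the dilation by $\theta$ is solvable, so it preserves a mean $M$ on $\ell^\infty(\R^d)$. Put $\Ee'(f)=M(y\mapsto\Ee(f\circ\tau_y))$. Then $C^{-1}\Ee\le\Ee'\le C\Ee$, so $\Ee'$ is closed on $\Dd$. It is Markovian and local and satisfies (T), (S) and (C). Theorem~\ref{thm-main} applies to it.
\end{proof}

\begin{rem}
Some compatibility with translations is needed. The unstable flow of a pseudo-Anosov map with orientable foliations is measurably a substitution tiling flow. The Dirichlet integral along the stable foliation is local and irreducible and satisfies (S) with $\rho=\theta^{-1}$, whether or not $\theta$ is a Pisot number. Its domain is not invariant, because the flow creates jumps along the singular leaves.
\end{rem}

\subsection{The form of the spectral triple}

Each transversal horizontal edge of the spectral triple of \cite{KS} gives two tilings $T_i,T_i'$ with a common tile $t_i$, where $i$ runs over a finite set. The edges of higher level join $\Phi^nT_i$ to $\Phi^nT_i'$, seen from the tiles of their common supertile. Let $\rho\in(0,1)$ be the transversal parameter of the triple and put
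\[
d_{n,i}f(x)=\rho^{-n}\bigl(f\circ\Phi^n(T_i'-x)-f\circ\Phi^n(T_i-x)\bigr),\qquad
q_n(f)=\sum_i\int_{t_i}|d_{n,i}f|^2dx .
\]
Let $\Aa_\rho$ be the algebra of real continuous $f$ for which $d_{n,i}f$ is bounded on $t_i$, uniformly in $n\geq 0$. It contains the real functions which have a bounded commutator with the Dirac operator. Up to a shift of $n$, and weights which converge to one positive constant, $q_n$ is the level $n$ transversal energy of \cite[Section 4.7]{KS}. The transversal form is the Abel mean of these energies. We define $Q_{tr}(f)$ on all of $\Aa_\rho$ by applying to $(q_n(f))_n$ any Banach limit which extends the Abel mean.

\begin{coro}\label{cor-triple}
Let $\Bb\subset\Aa_\rho$ be a subspace which is dense in $L^2$ and invariant under translations and $\Phi^{\pm1}$. Suppose that $Q_{tr}$ is closable and non-zero on $\Bb$.
\begin{enumerate}[(i)]
\item If the closure is Markovian, then $\theta$ is a Pisot number and $V_\Omega\ne0$. If moreover $d=1$, or the closure is irreducible, then the spectrum is pure point and the dynamical eigenfunctions span a core of the closure.
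\item If $\Bb$ is a unital algebra, then the closure is Markovian and equals a form $\sum_i\|X_if\|^2$ as in Theorem~\ref{thm-main}(c). In this case $\theta$ is irrational and $\rho$ is the modulus of one of its conjugates.
\end{enumerate}
\end{coro}
\begin{proof}
We have $q_n(f\circ\Phi)=\rho^2q_{n+1}(f)$, which gives (S). The energy $q_n(f\circ\tau_y)$ is obtained from $q_n(f)$ by replacing $t_i$ with $t_i+\theta^{-n}y$. The integrand is bounded on both sets, since $f$ and $f\circ\tau_y$ lie in $\Aa_\rho$. The volume of their symmetric difference tends to zero, which gives (T). Condition (C) follows from the density of $\Bb$. So (i) is a case of Theorem~\ref{thm-main}.

Let $\Bb$ be a unital algebra and $f\in\Bb$. If $\varphi$ is $C^1$ on a compact interval containing the range of $f$, then $Q_{tr}(\varphi(f))\le\|\varphi'\|_\infty^2Q_{tr}(f)$. Approximating $\varphi$ by polynomials in $C^1$, we see that $\varphi(f)$ lies in the domain of the closure and has energy $Q_{tr}(\varphi(f))$. So the closure is Markovian. The increments $\rho^nd_{n,i}f$ tend to zero uniformly, so \eqref{eq-local} holds for $f\in\Bb$. As noted above, this suffices for the description of local forms.
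\end{proof}

\begin{rem}
The full form of \cite{KS} is $Q=Q_{tr}+Q_{lg}$, where $Q_{lg}$ is a leafwise Dirichlet integral with constant coefficients. If the functions of $\Bb$ are leafwise $C^1$ and $Q$ is closable on $\Bb$, then so is $Q_{tr}$. To see this, let $f_j\to0$ in $L^2$ be $Q_{tr}$-Cauchy. Translations act continuously and isometrically on the domain of the closure of $Q$, to which both summands extend. For a smooth compactly supported probability density $\psi$, the sequence $\psi*f_j$ is $Q$-Cauchy, so $Q_{tr}(\psi*f_j)\to0$. Also $\sup_jQ_{tr}(f_j-\psi*f_j)\to0$ as the support of $\psi$ shrinks to $0$. Hence $Q_{tr}(f_j)\to0$.
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{AHTT} P. Alonso-Ruiz, M. Hinz, A. Teplyaev, R. Trevi\~no, Canonical diffusions on the pattern spaces of aperiodic Delone sets, arXiv:1801.08956.
\bibitem{BG} M. Barge, J.-M. Gambaudo, Geometric realization for substitution tilings, \emph{Ergodic Theory Dynam. Systems} 34 (2014).
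\bibitem{BKe} M. Barge, J. Kellendonk, Proximality and pure point spectrum for tiling dynamical systems, \emph{Michigan Math. J.} 62 (2013).
\bibitem{BKw} M. Barge, J. Kwapisz, Geometric theory of unimodular Pisot substitutions, \emph{Amer. J. Math.} 128 (2006).
\bibitem{BF} C. Berg, G. Forst, \emph{Potential Theory on Locally Compact Abelian Groups}, Springer, 1975.
\bibitem{BH} N. Bouleau, F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.
\bibitem{BS} A. Bufetov, B. Solomyak, Limit theorems for self-similar tilings, \emph{Comm. Math. Phys.} 319 (2013).
\bibitem{Ca} C. Cabezas, Homomorphisms between multidimensional constant-shape substitutions, \emph{Groups Geom. Dyn.} 17 (2023).
\bibitem{FH} D.-J. Feng, H. Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{Ga} A. Garsia, Arithmetic properties of Bernoulli convolutions, \emph{Trans. Amer. Math. Soc.} 102 (1962).
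\bibitem{HP} B. Host, F. Parreau, Homomorphismes entre syst\`emes dynamiques d\'efinis par substitutions, \emph{Ergodic Theory Dynam. Systems} 9 (1989).
\bibitem{JKS} A. Julien, J. Kellendonk, J. Savinien, On the noncommutative geometry of tilings, arXiv:1412.5442.
\bibitem{JS} A. Julien, J. Savinien, Transverse Laplacians for substitution tilings, \emph{Comm. Math. Phys.} 301 (2011).
\bibitem{KS} J. Kellendonk, J. Savinien, Spectral triples from stationary Bratteli diagrams, arXiv:1210.7360.
\bibitem{LS} E. Lindenstrauss, K. Schmidt, Symbolic representations of nonexpansive group automorphisms, \emph{Israel J. Math.} 149 (2005).
\bibitem{PB} J. Pearson, J. Bellissard, Noncommutative Riemannian geometry and diffusion on ultrametric Cantor sets, \emph{J. Noncommut. Geom.} 3 (2009).
\bibitem{Pr} B. Praggastis, Numeration systems and Markov partitions from self similar tilings, \emph{Trans. Amer. Math. Soc.} 351 (1999).
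\bibitem{So98} B. Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, \emph{Discrete Comput. Geom.} 20 (1998).
\bibitem{So07} B. Solomyak, Eigenfunctions for substitution tiling systems, \emph{Adv. Stud. Pure Math.} 49 (2007); arXiv:math/0512602.
\bibitem{We} A. Weil, \emph{Basic Number Theory}, Springer, 1967.
\end{thebibliography}

\end{document}
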